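# Asynchronous Distributed Automata: A Myhill–Nerode Approach to the Modal Mu-Fragment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reiter proved that on finite directed graphs, the least-fixpoint fragment of the backward μ-calculus is effectively equivalent to quasi-acyclic asynchronous distributed automata, with or without message loss. We give a simpler proof, in which the formula does not describe the runs of the automaton. Asynchrony is used once, to show that the recognized language has finitely many Myhill–Nerode classes. A least fixpoint then rules out the classes to which the input cannot belong. The argument does not need quasi-acyclicity. It therefore also answers a question of Reiter: every asynchronous automaton, and even every lossless-asynchronous one, is equivalent to a quasi-acyclic asynchronous automaton.

**Keywords.** Distributed automata, Asynchrony, Modal μ-calculus, Myhill–Nerode equivalence.

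## 1 Introduction

This paper revisits the connection between asynchronous message passing and least fixpoints. A *distributed automaton* is a finite-state machine that runs on all nodes of a digraph, each node reading the set of states sent by its incoming neighbors. It is *asynchronous* if its verdict is unaffected by the speeds of the nodes and by delayed or lost messages. It is *quasi-acyclic* if no node can return to a state it has left. Reiter showed that automata with both properties capture the *backward μ-fragment*, and that ruling out message loss does not increase their power. This is the main result of [Rei17] and of Chapter 4 of his thesis [Rei18].

### 1.1 Background

**Related work in distributed computing.** Hella et al. [HJK+15] characterized constant-time distributed automata by modal logic. Kuusisto [Kuu13] treated unbounded running time and observed that synchronous automata can evaluate the μ-fragment. Reiter noticed that this evaluation tolerates asynchrony, and he proved a converse, which is the difficult part of his theorem.

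His proof [Rei18, §4.4], the only one we know of, introduces a variable for each *trace*, that is, each sequence of states a node might traverse. Quasi-acyclicity keeps the number of traces finite. An inductively defined relation specifies which sets of traces enable a given trace. One induction determines how many copies of each neighbor are needed to realize this relation, and schedules their buffers. Another splices these schedules together along an unraveling of the input. Whether quasi-acyclicity can be dropped is left open [Rei18, §7.1.2].

**Related work in automata theory.** Our approach goes back to Nerode's characterization of regular languages [Ner58]. For infinite words, having finitely many quotients does not imply regularity in general, but it does for topologically closed or open languages; see Trakhtenbrot [Tra62] and Staiger [Sta83]. We use a counterpart of this principle for finite digraphs.

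Related ideas appear in work on the first level of the μ-calculus hierarchy [KW02, LQ15]. Ahvonen et al. [AHKL24, AHK25] also use the idea of accepting once all continuations of a finite prefix are accepted. Those works start from a property already given by a formula. Here, the required finiteness has to come from asynchrony.

### 1.2 Contributions

We derive the translation from automata to logic from two properties of the recognized language.

1. It is *open*: acceptance is witnessed at a finite distance from the distinguished node.
2. It has *finite index*: only finitely many kinds of pointed digraphs can be told apart by attaching them to larger digraphs.

The first holds for every distributed automaton. The second follows from one explicit timing, in which several copies of a digraph run one behind the other and no buffer ever holds two states. The idea of duplicating incoming neighbors is taken from Reiter. However, we need no enabling relation, no scheduling of buffer contents, and no recursive construction of timings. After this step, asynchrony plays no further role: every open language of finite index is defined by a formula that fits on one line.

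The proof applies to automata with arbitrary state diagrams, so it gives a stronger theorem. Its cost is efficiency. We find the formula by a finite search, which is much slower than Reiter's construction in the quasi-acyclic case.

### 1.3 Outline

Section 2 fixes the definitions, and Section 3 states the theorem. The two translations occupy Sections 4 and 5. The appendix, which is independent of the rest, gives a short proof of the other characterization in [Rei18], that of monadic second-order logic.

## 2 Preliminaries

We use the model of [Rei18, §4.1]. Fix a set of labels $\Sigma=\{0,1\}^\ell$. A *digraph* $G=(V,E,\lambda)$ has a finite nonempty set $V$ of nodes, edges $E\subseteq V\times V$, and a labeling $\lambda\colon V\to\Sigma$. An edge $uv$ has *sender* $u$ and *receiver* $v$, and makes $u$ an *incoming neighbor* of $v$. A *pointed digraph* $G[v]$ has a distinguished node $v$, its *root*. We write $x,y$ for pointed digraphs. A *language* is a set of pointed digraphs, taken up to isomorphism.

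**Automata.** A *distributed automaton* is a tuple $A=(Q,\delta_0,\delta,F)$ with $Q$ finite, $\delta_0\colon\Sigma\to Q$, $\delta\colon Q\times2^Q\to Q$, and $F\subseteq Q$. It is *quasi-acyclic* if its state diagram has no cycles other than self-loops.

A *timing* of $G$ declares some nodes and edges *active* at each time $t\ge1$. It must be *fair*, meaning that each node and each edge is active infinitely often. It is *lossless-asynchronous* if an edge is active only when its receiver is, and *synchronous* if everything is always active.

In the *run* under a given timing, each node holds a state and each edge holds a nonempty FIFO buffer of states. At time $0$, node $v$ is in state $\delta_0(\lambda(v))$, and each buffer contains just the state of its sender. At each later time, three things happen in order:

1. Each active node replaces its state $q$ by $\delta(q,S)$, where $S$ is the set of front entries of its incoming buffers.
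2. Each buffer appends the current state of its sender, unless this state is already its last entry.
3. The buffer of each active edge drops its front entry, unless that is its only entry.

These rules immediately give the following observation.

> $(\ast)$ If every edge is active whenever its sender is, then after each time step, every buffer contains just the current state of its sender.

We say that $A$ *accepts* $G[v]$ under a timing if $v$ visits $F$ in the corresponding run. The language $L(A)$ consists of the pointed digraphs accepted under the synchronous timing. The automaton is *asynchronous* if, for every pointed digraph, all timings give the same verdict. It is *lossless-asynchronous* if all lossless-asynchronous timings do. We denote these classes by a-DA and la-DA, and their quasi-acyclic subclasses by a-QDA and la-QDA.

**Logic.** A formula of the *backward μ-fragment* $\Sigma^\mu_1$ has the form $\varphi=\mu(X_0,\dots,X_k).(\varphi_0,\dots,\varphi_k)$, where the *bodies* $\varphi_i$ are generated by

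$$\psi::=\bot\mid\top\mid P_j\mid\neg P_j\mid X_i\mid\psi\vee\psi\mid\psi\wedge\psi\mid\Diamond\psi\mid\Box\psi .$$

Here $P_j$ tests the $j$-th bit of the label. The modalities $\Diamond$ and $\Box$ mean "at some incoming neighbor" and "at all incoming neighbors".

On a digraph $G$, the bodies define a monotone operator on tuples of sets of nodes. Iterating it from $\vec U^0=(\emptyset,\dots,\emptyset)$ yields increasing *approximants* $\vec U^t$, which reach the least fixpoint $\vec U$ after finitely many steps. By monotonicity, $\vec U$ is contained in every tuple that contains its own image. We say that $G[v]$ *satisfies* $\varphi$ if $v\in U_0$.

For a class $\mathcal C$ of automata or formulas, $[\![\mathcal C]\!]$ denotes the corresponding class of languages.

## 3 Main result

**Theorem 1** ($[\![\Sigma^\mu_1]\!]=[\![\text{a-QDA}]\!]=[\![\text{la-QDA}]\!]=[\![\text{a-DA}]\!]=[\![\text{la-DA}]\!]$). *On finite digraphs, the backward μ-fragment, asynchronous automata, and lossless-asynchronous automata specify the same languages, whether or not the automata are required to be quasi-acyclic. All translations are effective.*

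*Proof.* Each of the four classes of automata contains a-QDA and is contained in la-DA. Proposition 2 translates $\Sigma^\mu_1$ into a-QDA, and Proposition 7 translates la-DA into $\Sigma^\mu_1$. ∎

The first two equalities are Reiter's theorem. The last two answer both parts of his question in [Rei18, §7.1.2].

## 4 Evaluating formulas asynchronously

For the easy direction, each node collects the subformulas it knows to be true. Up to presentation, this is the argument of [Kuu13, Prp. 7] and [Rei18, §4.3].

**Proposition 2** ($[\![\Sigma^\mu_1]\!]\subseteq[\![\text{a-QDA}]\!]$). *From a formula of the backward μ-fragment, one can compute an equivalent quasi-acyclic asynchronous automaton.*

*Proof.* Let $\Phi$ consist of the variables and all subformulas of the bodies, and let $Q=2^\Phi$. The initial state of a node consists of those formulas $\top,P_j,\neg P_j$ in $\Phi$ that hold for its label. The state $\delta(q,S)$ is obtained by adding to $q$ the following members of $\Phi$:

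- $X_i$, if $\varphi_i\in q$;
- a conjunction, if both operands are in $q$, and a disjunction, if at least one is;
- $\Diamond\psi$, if some member of $S$ contains $\psi$, and $\Box\psi$, if all do.

A state is accepting if it contains $X_0$. States only grow, so the automaton is quasi-acyclic.

Consider any digraph, with least fixpoint $\vec U$, and any timing. A node receives one past or present state from each incoming neighbor. By induction on time, every formula in the state of $v$ therefore holds at $v$ under $\vec U$. In particular, only nodes of $U_0$ accept.

Conversely, all states eventually stabilize. By fairness, each buffer then shrinks to the final state of its sender, and each node is activated again afterwards. Hence the final states are closed under the rules above. Let $Y_i$ be the set of nodes whose final state contains $X_i$. By structural induction, every member of $\Phi$ that holds at $v$ under $\vec Y$ lies in the final state of $v$. The first rule now shows that $\vec Y$ contains its own image. Thus $\vec U\subseteq\vec Y$, and all nodes of $U_0$ accept. ∎

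## 5 Capturing automata through their contexts

We first define openness and finite index, and establish them for lossless-asynchronous automata (Lemmas 3 and 4). We then show that these properties yield a formula (Lemma 5), and finally that the formula can be computed.

### 5.1 Comparing pointed digraphs

We use the standard relations $\sim_t$ of bounded backward bisimilarity. The relation $\sim_0$ is universal. We have $G[v]\sim_{t+1}G'[v']$ if $v$ and $v'$ have the same label and their incoming neighbors represent the same set of $\sim_t$-classes. Each of these relations refines the previous one. We write $x\sim y$ if $x\sim_t y$ for all $t$.

A language $L$ is *open* if for every $x\in L$, there is a $t$ such that all $y\sim_t x$ belong to $L$. Open languages are clearly invariant under $\sim$.

**Lemma 3.** *The language of every distributed automaton is open.*

*Proof.* By $(\ast)$ and induction on $t$, the state of the root at time $t$ of the synchronous run depends only on the $\sim_{t+1}$-class of the input. An accepted input is accepted at some finite time. ∎

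To *attach* $x$ to a node $w$ of a digraph $H$ is to add a disjoint copy of $x$, together with an edge from its root to $w$. No new edge enters the copy, so its nodes keep their $\sim$-classes. A direct induction on $t$ then shows:

> $(\ast\ast)$ If finitely many pointed digraphs are attached to $w$, the resulting $\sim$-class of each node of $H$ depends only on the *set* of their $\sim$-classes.

A *context* is either the identity map on pointed digraphs, or a map $C$ given by a digraph $H$ and two nodes $w,r$ of $H$, possibly equal. In the latter case, $C(x)$ is obtained by attaching $x$ to $w$ and taking $r$ as the root. Contexts are closed under composition.

The *Myhill–Nerode equivalence* of a language $L$ is defined by

$$x\equiv y\quad\text{iff}\quad\text{for every context }C,\ \ C(x)\in L\Leftrightarrow C(y)\in L .$$

The number of its classes is the *index* of $L$. Because the identity is a context, $L$ is a union of classes.

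### 5.2 Blurring a run with delayed copies

A context learns about $x$ only through the states sent by the root of $x$. If $A$ is quasi-acyclic, there are finitely many such sequences up to speed. In that case one can take $K=0$ in the next proof and bound the index by the number of traces.

In general, the root may change its state forever. We then attach several copies of $x$, each one step behind the previous one. Since the receiver sees only a set of states, it observes a sliding window over the sequence. For a wide enough window, this set changes only a bounded number of times.

**Lemma 4.** *If $A$ is lossless-asynchronous, then $L(A)$ has index at most $4^{|Q|^2}$.*

*Proof.* Let $q_0,q_1,\dots$ be the states of the root in the synchronous run on $x$. By $(\ast)$, this run has finitely many configurations, so it is ultimately periodic. We can thus choose $K$ such that $\{q_j,\dots,q_{j+K}\}=\{q_i\mid i\ge j\}$ for all $j$. Put

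$$W_t=\{\,q_{\max(0,\,t-i)}\mid 0\le i\le K\,\}.$$

These sets increase up to time $K$, and they decrease from then on, since $W_t=\{q_i\mid i\ge t-K\}$ for $t\ge K$. Deleting consecutive repetitions therefore leaves a sequence $S_1,\dots,S_m$ of nonempty sets with $m<2|Q|$. We call it the *profile* of $x$. Padding with empty sets shows that there are at most $(2^{|Q|})^{2|Q|}=4^{|Q|^2}$ profiles.

It suffices to prove that for each context $C$, the profile of $x$ determines whether $C(x)\in L(A)$. For the identity this is clear, as $x\in L(A)$ if and only if some $S_j$ meets $F$.

Let $C$ be given by $H,w,r$. For every large enough $n$, there is a nondecreasing surjection $h\colon\mathbb N\to\mathbb N$ such that

$$W_{h(0)}\,W_{h(1)}\,W_{h(2)}\cdots\;=\;S_1^{\,n}\cdots S_{m-1}^{\,n}\,S_m^{\,\omega},\tag{1}$$

where exponents denote repetition. Attach $K+1$ copies of $x$ to $w$, numbered $0,\dots,K$, and let $h_i(t)=\max(0,h(t)-i)$. The nodes and internal edges of copy $i$ are active at time $t$ precisely if $h_i(t)>h_i(t-1)$. All other nodes and edges are always active.

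This timing is fair because each $h_i$ is unbounded. It is lossless-asynchronous because every edge either lies within a copy or has its receiver in $H$. It also satisfies the hypothesis of $(\ast)$. Hence at time $t$, copy $i$ has performed $h_i(t)$ synchronous rounds, and its root is in state $q_{h_i(t)}$. Together, the copies present the set $W_{h(t)}$ to $w$. By (1), the states of the nodes of $H$ thus depend only on $C$, the profile, and $n$.

Since $A$ is lossless-asynchronous, $r$ visits $F$ under this timing if and only if it does so under the synchronous one. By $(\ast\ast)$ and Lemma 3, the latter holds if and only if $C(x)\in L(A)$. For two pointed digraphs with the same profile, we can use the same $n$, and so we obtain the same verdict. ∎

### 5.3 Excluding classes with a least fixpoint

A *table* $T=(\Gamma,f,R)$ consists of a set $\Gamma=\{1,\dots,m\}$, a map $f\colon\Sigma\times2^\Gamma\to\Gamma$, and a subset $R\subseteq\Gamma$. Its *size* is $m$. We associate with it the formula $\varphi_T=\mu(X_0,\dots,X_m).(\varphi_0,\dots,\varphi_m)$, where for $c\in\Gamma$,

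$$\varphi_c=\bigwedge_{(a,S):\,f(a,S)=c}\Bigl(\mathrm{not}_a\;\vee\;\bigvee_{d\in S}\Box X_d\;\vee\;\Diamond\bigwedge_{d\in S}X_d\Bigr),\qquad\varphi_0=\bigwedge_{c\in R}\varphi_c .$$

Here $\mathrm{not}_a$ is the disjunction of literals saying that the label differs from $a$. Empty conjunctions are $\top$ and empty disjunctions are $\bot$. The modal part is the dual of the familiar cover modality [JW95].

The intended meaning of $X_c$ is "class $c$ has been ruled out". The formula holds once all rejecting classes have been ruled out.

**Lemma 5.** *Every open language of finite index $m$ is defined by $\varphi_T$ for some table $T$ of size $m$.*

*Proof.* Let $L$ be such a language. Identify its $\equiv$-classes with the elements of $\Gamma$, write $\mathrm{cl}(x)$ for the class of $x$, and let $R$ be the set of classes disjoint from $L$. By $(\ast\ast)$ and openness, $x\sim y$ implies $x\equiv y$.

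For $n\ge0$, let $a(x_1,\dots,x_n)$ be obtained by attaching $x_1,\dots,x_n$ to a single new root labeled $a$. By $(\ast\ast)$, its class is unaffected by permuting or repeating arguments. It is also unaffected by replacing one argument with an equivalent one, because fixing the other arguments yields a context and contexts compose. Hence

$$f\bigl(a,\{\mathrm{cl}(x_1),\dots,\mathrm{cl}(x_n)\}\bigr)=\mathrm{cl}\bigl(a(x_1,\dots,x_n)\bigr)$$

is a valid definition of $f$. If $v$ has label $a$ and incoming neighbors $u_1,\dots,u_n$, then $G[v]\sim a(G[u_1],\dots,G[u_n])$. Therefore

$$\mathrm{cl}(G[v])=f\bigl(\lambda(v),\{\mathrm{cl}(G[u])\mid uv\in E\}\bigr).\tag{2}$$

Now fix $G$, and let $\vec U^t$ be the approximants of $\varphi_T$. We claim that for all $c\in\Gamma$,

$$v\notin U_c^t\quad\text{iff}\quad\text{some }y\text{ of class }c\text{ satisfies }y\sim_tG[v].\tag{3}$$

For $t=0$, both sides are true. Assume (3) for $t$. By the definition of $\varphi_c$, we have $v\notin U_c^{t+1}$ if and only if there is a set $S$ with $f(\lambda(v),S)=c$ such that every $d\in S$ and every incoming neighbor $u$ of $v$ occurs in some pair of

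$$Z=\{(u,d)\mid uv\in E,\ d\in S,\ u\notin U_d^t\}.$$

Given such an $S$, use (3) to choose, for each $(u,d)\in Z$, a pointed digraph $y_{u,d}\sim_tG[u]$ of class $d$. Attach all of these to a new root labeled $\lambda(v)$. The result $y$ has class $f(\lambda(v),S)=c$ and satisfies $y\sim_{t+1}G[v]$.

Conversely, given $y\sim_{t+1}G[v]$ of class $c$, let $S$ be the set of classes of the incoming neighbors of its root. By (2), $f(\lambda(v),S)=c$. Each incoming neighbor of either root is $\sim_t$-related to an incoming neighbor of the other. By (3), every $d\in S$ and every incoming neighbor of $v$ thus occurs in $Z$. This proves the claim.

At the least fixpoint, $U_0=\bigcap_{c\in R}U_c$. Hence $G[v]$ satisfies $\varphi_T$ if and only if there is a $t$ such that $v\in U_c^t$ for all $c\in R$. By (3), this says that for some $t$, all $y\sim_tG[v]$ lie in $L$. Since $L$ is open, that is equivalent to $G[v]\in L$. ∎

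### 5.4 Finding the table

We have now proved all the equalities in Theorem 1. For effectiveness, it remains to select a correct table among finitely many. Testing them on small digraphs suffices, by the small model property of the μ-calculus [SE89]. The case we need has a direct proof.

Call a formula *one-step* if its bodies are positive Boolean combinations of label literals and of formulas $\Diamond\beta$ and $\Box\beta$, where $\beta$ is a positive Boolean combination of variables. The constants $\top$ and $\bot$ are allowed throughout. Every $\varphi_T$ is one-step.

**Lemma 6.** *Consider a one-step formula with $k$ variables. For every pointed digraph, there is one with at most $4^k$ nodes whose root satisfies the same variables in the least fixpoint.*

*Proof.* Given $G[v]$, let $D_t(u)$ and $D(u)$ be the sets of variables that hold at $u$ in the $t$-th approximant and in the least fixpoint, respectively. Put $D_{-1}(u)=\emptyset$. The truth of the bodies at a node depends only on its label and on the family of sets of variables carried by its incoming neighbors.

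We define a digraph $M$ whose nodes are the distinct pairs of sets $(D_t(u),D(u))$, for $u\in V$ and $t\ge0$. There are at most $4^k$ of them. For each node $p$, choose a pair $(u,t)$ that yields $p$, with $t$ minimal. Give $p$ the label $\lambda(u)$ and the incoming neighbors $(D_{t-1}(u'),D(u'))$, for $u'u\in E$. Let $D^M(p)$ be the set of variables that hold at $p$ in the least fixpoint on $M$. We claim that

$$D_t(u)\subseteq D^M(p)\subseteq D(u).$$

The right inclusion holds because assigning to each node its second component gives a fixpoint on $M$. The left one follows by induction on the chosen time $t$. It is trivial for $t=0$. For $t>0$, each incoming neighbor $p'=(D_{t-1}(u'),D(u'))$ has chosen time less than $t$, so $D_{t-1}(u')\subseteq D^M(p')$. Monotonicity then gives $D_t(u)\subseteq D^M(p)$.

Since the approximants stabilize, $(D(v),D(v))$ is a node of $M$. We take it as the root. ∎

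**Proposition 7** ($[\![\text{la-DA}]\!]\subseteq[\![\Sigma^\mu_1]\!]$). *From a lossless-asynchronous automaton, one can compute an equivalent formula of the backward μ-fragment.*

*Proof.* Given $A$, let $N=4^{|Q|^2}$. Go through the tables $T$ of size at most $N$, and output the first $\varphi_T$ that agrees with $A$ on all pointed digraphs with at most $4^{2N+2}$ nodes. Each test is effective, because a synchronous run only has to be simulated until a configuration repeats.

By Lemmas 3, 4 and 5, some table $T^*$ of size at most $N$ yields a formula equivalent to $A$, so the search succeeds. Suppose that the output $\varphi_T$ differed from $\varphi_{T^*}$ on some pointed digraph. Rename their variables apart and combine them into a single one-step formula with at most $2N+2$ variables. By Lemma 6, they would also differ on one of the tested digraphs. This is impossible, since both agree with $A$ there. ∎

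## 6 Perspectives

**Can the table be found faster?** Our search runs in elementary time, but it uses the automaton only through its number of states and its verdicts on small inputs. It would be interesting to determine the actual complexity of the translation.

**Do cycles make automata more succinct?** By Theorem 1, cycles in the state diagram add no expressive power to asynchronous automata. We do not know how many additional states are needed, in the worst case, to eliminate them.

## Appendix: Alternating local automata

The other characterization in the thesis ([Rei15]; [Rei18, §3.4]) concerns digraphs with $r$ edge relations and no root. There, the translation from logic to automata is an induction that relies on closure under complement, union and projection. These constructions can be avoided by first bringing the formula into prenex form. The simulation of nodes by singletons is standard and also appears in [Rei18, §2.6]. For the opposite direction, we follow Reiter.

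An *alternating local automaton with global acceptance* has a finite set $Q$ of states, an initialization function, and a transition function $\delta\colon Q\times(2^Q)^r\to2^Q$. Some states are *permanent* and have themselves as their only successor. The others are arranged in levels $0,\dots,n-1$, each of which is existential or universal. Initial states are permanent or on level $0$. Successors of a state on level $i$ are permanent or on level $i+1$.

A configuration assigns a state to each node. Its successors are obtained by letting all nodes simultaneously choose a transition. A configuration in which all states are permanent is *winning* if its set of states belongs to a specified family $\mathcal F$. Any other reachable configuration is winning if some successor is winning (on an existential level) or all successors are (on a universal level). A digraph is accepted if its initial configuration is winning.

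**Theorem 8** (Reiter). *These automata are effectively equivalent to monadic second-order logic on finite digraphs.*

*Proof.* Given an automaton, represent configurations by tuples of set variables. Being initial, being a successor, and having a set of states in $\mathcal F$ are first-order conditions. Let $\mathrm{win}_n$ express the last of these. For $i<n$, define $\mathrm{win}_i(\vec X)$ as

$$\exists\vec Y\bigl(\mathrm{succ}(\vec X,\vec Y)\wedge\mathrm{win}_{i+1}(\vec Y)\bigr)\qquad\text{or}\qquad\forall\vec Y\bigl(\mathrm{succ}(\vec X,\vec Y)\to\mathrm{win}_{i+1}(\vec Y)\bigr),$$

according to the type of level $i$. Both forms treat a permanent configuration correctly, since it is its own unique successor. The required sentence says that the initial configuration satisfies $\mathrm{win}_0$.

Conversely, consider a sentence. For Boolean combinations $\beta,\gamma$ of label predicates and set variables, let $\mathsf E(\beta)$ say that some node satisfies $\beta$. Let $\mathsf E_j(\beta,\gamma)$ say that some $j$-edge leads from a node satisfying $\beta$ to one satisfying $\gamma$. Replace each node variable $x$ by a set variable $X$, and relativize its quantifier to the singleton condition

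$$\mathsf E(X)\wedge\forall Z\,\neg\bigl(\mathsf E(X\wedge Z)\wedge\mathsf E(X\wedge\neg Z)\bigr).$$

The atoms $x=y$, $Z(x)$ and $R_j(x,y)$ become $\mathsf E(X\wedge Y)$, $\mathsf E(X\wedge Z)$ and $\mathsf E_j(X,Y)$. Pulling out the set quantifiers yields $\mathsf Q_1X_1\cdots\mathsf Q_kX_k\,\psi$, where $\psi$ is a Boolean combination of statements $\mathsf E$ and $\mathsf E_j$.

Let level $i$ of the automaton be $Q_i=\Sigma\times\{0,1\}^i$, for $0\le i\le k$. Each node starts with its label. Level $i<k$ has the type of $\mathsf Q_{i+1}$, and its transitions append an arbitrary bit, so the successor configurations correspond to the values of $X_{i+1}$. Level $k$ is existential. There, a node in state $q$ that receives $S_1,\dots,S_r$ moves to the permanent state $(q,S_1\cap Q_k,\dots,S_r\cap Q_k)$. The truth of every statement $\mathsf E$ and $\mathsf E_j$ can be read off the set of permanent states reached. Let $\mathcal F$ consist of the sets that make $\psi$ true. ∎
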